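# A Derivation of the Exact Error Order of Classical-Quantum Channels using Spectral Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the minimum error probability of a classical-quantum channel up to a constant factor. For every channel with positive-definite outputs and almost every rate between the critical rate and capacity, it is of order $n^{-(1+\rho)/2}e^{-nE_{\rm sp}(R)}$, where $-\rho$ is the slope of the sphere-packing exponent. The proof groups the eigenvectors of the received states into classes by weight, which yields a random-coding union bound that is tight within universal constants. The same bound gives the source-channel reliability function with quantum side information in the high-rate regime.

## I. Introduction

Above the critical rate, the best codes for a classical-quantum (cq) channel have error probability $e^{-nE_{\rm sp}(R)+o(n)}$ [2]–[4]. The subexponential factor has remained open. The best upper bound, due to Cheng and Liu [5], has a constant prefactor. The best lower bounds [6] have a prefactor close to $n^{-(1+\rho)/2}$, and cover only constant-composition codes or symmetric channels. For classical channels, such prefactors are obtained from the random-coding union (RCU) bound [7].

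Tauste Campo *et al.* [1] applied the classical RCU bound to messages of unequal probability. They formed classes by comparing each probability with a threshold, and gave every class its own product distribution and Gallager parameter. They then bounded errors between classes by errors within classes.

Similar classes appear in cq channels. A mixed state is a nonuniform source of pure states, namely its eigenvectors, so threshold classes arise even when the messages are equiprobable. These classes give a quantum RCU bound and, from it, the prefactor $n^{-(1+\rho)/2}$. A matching converse for unrestricted codes follows by assigning a different product reference state to each class of codewords. Finally, the scheme of [1], with its reduction from inter-class to intra-class errors, gives the source-channel exponent.

Section II fixes the model and Section III reviews earlier bounds. Section IV states the results and Section V lists what remains open. The proofs are in the appendices.

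## II. System Model and Definitions

Alphabets and dimensions are finite, and logarithms are natural. We write $s=1/(1+\rho)$ throughout. The positive constants $c$ and $K$ do not depend on $n$ and may change from line to line.

For a finite family $\mathcal A=(A_m)$ of positive semidefinite operators, let
$$\epsilon(\mathcal A)=\min_{\Lambda}\sum_m \operatorname{Tr}[A_m(I-\Lambda_m)],$$
where the minimum is over measurements.

A cq channel maps $x\in\mathcal X$ to a state $W_x$, and $\mathbf x\in\mathcal X^n$ to $W_{\mathbf x}=W_{x_1}\otimes\cdots\otimes W_{x_n}$. It is *positive* if every $W_x$ is positive definite. A code with $M$ equiprobable messages corresponds to $A_m=W_{\mathbf x(m)}/M$. We denote by $\epsilon^\star(n,R)$ the least error probability for $M=\lceil e^{nR}\rceil$.

In source-channel coding, the message $\mathbf v\in\mathcal V^k$ has law $P^k$, with $P>0$. The receiver also holds side information $\sigma_{\mathbf v}=\sigma_{v_1}\otimes\cdots\otimes\sigma_{v_k}$, so that
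$$A_{\mathbf v}=P^k(\mathbf v)\,\sigma_{\mathbf v}\otimes W_{\mathbf x(\mathbf v)}.$$
For $k/n\to t>0$, the reliability function $E_{\rm J}$ is the supremum of $\liminf-\frac1n\log\epsilon$ over code sequences.

For an input distribution $Q$ and a state $F$, define
$$E_0(\rho,W,Q)=-\log\operatorname{Tr}\Big(\sum_xQ(x)W_x^{s}\Big)^{1+\rho},\qquad E_0(\rho,W)=\max_QE_0(\rho,W,Q),$$
$$\phi(\rho,W,Q,F)=-(1+\rho)\sum_xQ(x)\log\operatorname{Tr}[W_x^sF^{1-s}],\qquad E_{\rm c}(\rho,W,Q)=\min_F\phi(\rho,W,Q,F),$$
with $E_{\rm c}(0,W,Q)=0$. The sphere-packing exponent is $E_{\rm sp}(R)=\sup_{\rho\ge0}\{E_0(\rho,W)-\rho R\}$.

A rate $R>0$ is *regular* if $E_{\rm sp}(R)>0$ and $E_{\rm sp}$ has a second-order Taylor expansion at $R$, with slope $-\rho^\star\in(-1,0)$. Since $E_{\rm sp}$ is convex, almost every rate between the critical rate and capacity is regular.

The pair $(W,Q)$ is *nonsingular* if, for some $x,x'$ in the support of $Q$, the states $W_x$ and $W_{x'}$ have nonorthogonal eigenvectors with distinct nonzero eigenvalues.

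## III. Previous Work: Exponents and Prefactors

Burnashev and Holevo [8] derived the random-coding exponent for pure states and conjectured it for mixed states. Renes [3] and Li and Yang [4] proved that the exponent is achievable. Cheng and Liu [5] then showed that
$$\epsilon^\star(n,R)\le K\,e^{-n(E_0(\rho,W)-\rho R)},\qquad \rho\in[0,1]. \tag{1}$$
The sphere-packing bound is due to Dalai [2], and its polynomial refinements to Cheng, Hsieh and Tomamichel [6]. For classical nonsingular channels, Altuğ and Wagner [9] obtained the prefactor $n^{-(1+\rho)/2}$ and showed it to be exact under symmetry.

In state discrimination, Li [10] bounded the error by pairwise terms, treating eigenvectors in decreasing order of eigenvalue. A dimension-free pairwise bound is, to our knowledge, due to Cheng and Liu [11]. Sums of pairwise terms lack the saturation on which the RCU bound depends.

Our converses use the following result of Nussbaum and Szkoła [12]. Let states $\omega$ and $F$ have eigenpairs $(\lambda_i,e_i)$ and $(\mu_j,f_j)$. Put $p(i,j)=\lambda_i|\langle e_i,f_j\rangle|^2$ and $q(i,j)=\mu_j|\langle e_i,f_j\rangle|^2$. Then, for $0\le\Lambda\le I$ and $\gamma>0$,
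$$\operatorname{Tr}[\omega(I-\Lambda)]+\gamma\operatorname{Tr}[F\Lambda]\ge\tfrac12\sum\min(p,\gamma q). \tag{2}$$
Product states give product distributions $p$ and $q$. For $F>0$,
$$-(1+\rho)\log\operatorname{Tr}[\omega^sF^{1-s}]=\min_\nu\{D(\nu\|p)+\rho D(\nu\|q)\}, \tag{3}$$
with minimizer $\nu\propto p^sq^{1-s}$. Hence $\phi$ is concave in $\rho$. It is convex in $F$ by operator concavity of $F^{1-s}$.

The classical source-channel exponent is due to Csiszár [13]; see [14] for its dual form and for side information. His proof uses a universal decoder, and universality can cost reliability on cq channels [15]. Exponents for compression with quantum side information are studied in [16].

## IV. A Random-Coding Union Bound for Classical-Quantum Channels

We begin with a bound for an arbitrary family of states, and then apply it to channel coding and to source-channel coding.

### A. Main Results

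For $\gamma>0$, let $\Pi_m(\gamma)$ project onto the eigenvectors of $A_m$ with eigenvalue at least $\gamma$. This is the counterpart of the threshold class in [1]. Put
$$B_m(\gamma)=\sum_{m'\ne m}\Pi_{m'}(\gamma),\qquad f(x)=\frac{x}{1+x},\qquad\psi(x)=xf(x).$$

**Theorem 1.** *Every finite family $\mathcal A$ satisfies $U/6\le\epsilon(\mathcal A)\le16\,U$, where*
$$U=\int_0^\infty\sum_m\operatorname{Tr}\big[\Pi_m(\gamma)\,f(B_m(\gamma))\big]\,d\gamma .$$

*Proof:* See Appendix I.

The function $f$ is operator monotone and operator concave. Jensen's inequality therefore gives the quantum RCU bound.

**Corollary 1.** *If the $A_m$ are independent and $S(\gamma)=\sum_m\mathbb E\,\Pi_m(\gamma)$, then*
$$\bar\epsilon\triangleq\mathbb E\,\epsilon(\mathcal A)\le16\int_0^\infty\operatorname{Tr}\psi(S(\gamma))\,d\gamma. \tag{4}$$

The next theorem is our main result.

**Theorem 2.** *(a) Let $0<\rho<1$ and let $(W,Q)$ be nonsingular. For all $n$ and $M$, codewords drawn independently from $Q^n$ achieve*
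$$\bar\epsilon\le K\,n^{-(1+\rho)/2}M^\rho e^{-nE_0(\rho,W,Q)}.$$
*(b) Let $W$ be positive and $R$ regular. For all large $n$,*
$$c\,n^{-(1+\rho^\star)/2}e^{-nE_{\rm sp}(R)}\le\epsilon^\star(n,R)\le K\,n^{-(1+\rho^\star)/2}e^{-nE_{\rm sp}(R)}.$$

*Proof:* See Appendix II.

Part (a) improves (1) by a power of $n$ and allows rank-deficient outputs. Part (b) shows that this power is optimal, with no assumption of symmetry or constant composition.

We turn to source-channel coding. Partition $\mathcal V^k$ into classes $\mathcal C_1,\dots,\mathcal C_N$, and draw the codewords of class $i$ independently from $Q_i^n$. Define
$$E_{\rm s}^{(i)}(\rho)=\log\operatorname{Tr}\Big(\sum_{\mathbf v\in\mathcal C_i}\big(P^k(\mathbf v)\sigma_{\mathbf v}\big)^s\Big)^{1+\rho}.$$
The following is the quantum form of [1, Th. 1].

**Theorem 3.** *For all $\rho_1,\dots,\rho_N\in[0,1]$,*
$$\bar\epsilon\le32N\sum_{i=1}^N\exp\big(-nE_0(\rho_i,W,Q_i)+E_{\rm s}^{(i)}(\rho_i)\big).$$

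*Proof:* See Appendix III.

For a distribution $T$ on $\mathcal V$, let
$$J(\rho,T)=E_0(\rho,W)+t\,\big[D(T\|P)-\rho H(T)+E_{\rm c}(\rho,\sigma,T)\big].$$

**Theorem 4.** *We have $E_{\rm J}\ge\inf_T\sup_{\rho\in[0,1]}J(\rho,T)$. Conversely, $E_{\rm J}\le\sup_{\rho\ge0}J(\rho,T)$ for every $T$ such that $J(\cdot,T)$ takes a negative value.*

*Proof:* See Appendix IV.

The bounds coincide when a minimizing $T$ meets the last condition and the supremum over $\rho\ge0$ is reached in $[0,1]$. Without side information, the term $E_{\rm c}$ vanishes and the lower bound is Csiszár's formula with the quantum $E_0$. In the example of [1], this formula is strictly larger than the single-class exponent. By continuity, the gap persists for nearby noncommuting channels.

### B. Ensemble Tightness

Theorem 1 is two-sided for every fixed code. Averaging over codes also loses only a constant.

**Theorem 5.** *For $M\ge2$ equiprobable messages with independent, identically distributed codewords,*
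$$\bar\epsilon\ge\frac1{24}\int_0^\infty\operatorname{Tr}\psi(S(\gamma))\,d\gamma.$$

*Proof:* See Appendix V.

Thus (4) gives the random-coding error probability within a universal factor, at every rate and block length.

### C. Example: A Binary-Input Qubit Channel

Let $W_\pm=\frac12(I\pm aX+bZ)$, where $X$ and $Z$ are Pauli matrices, $a,b>0$, and $r=\sqrt{a^2+b^2}<1$. These states are positive definite and do not commute. The uniform input is optimal, and
$$E_0(\rho,W)=-\log\big(g_+^{1+\rho}+g_-^{1+\rho}\big),\qquad g_\pm=\frac{\alpha+\beta}2\pm\frac{b(\alpha-\beta)}{2r},$$
where $\alpha=\big(\frac{1+r}2\big)^s$ and $\beta=\big(\frac{1-r}2\big)^s$. At the rate $R=E_0'(1/2)$, Theorem 2 gives the exact order $n^{-3/4}e^{-nE_{\rm sp}(R)}$. The bound (1) exceeds this by a factor of order $n^{3/4}$.

## V. Conclusions

Threshold classes of eigenvectors characterize the optimal error probability of any family of quantum states within universal constants. They give the exact error order of positive cq channels at regular rates, and the source-channel reliability function at high rates. We have not determined the exact order for rank-deficient channels or at irregular rates. The reliability function below the critical rate also remains open.

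## Appendix I: Proof of Theorem 1

*Upper bound.* List the eigenvectors $e_1,e_2,\dots$ of all the $A_m$ with nonzero eigenvalues, ordered as in [10] so that $\lambda_1\ge\lambda_2\ge\cdots$. Let $\pi_j$ project onto $e_j$. We use a sequential decoder [17]. It measures $\{\pi_j,I-\pi_j\}$ for $j=1,2,\dots$, stops at the first outcome $\pi_j$, and outputs the message to which $e_j$ belongs.

Fix $e=e_l$, belonging to $A_m$. Put
$$L=(I-\pi_{l-1})\cdots(I-\pi_1),\qquad g(z)=\operatorname{Re}\langle z,(I-L)z\rangle.$$
Since $L$ is a contraction, $g$ is a quadratic form with $0\le g(z)\le2\|z\|^2$. On the state $e$, the decoder errs with probability at most $1-|\langle e,Le\rangle|^2\le2g(e)$.

We next use the quantum union bound of Gao, in the form proved by O'Donnell and Venkateswaran [18]:
$$g(z)\le2\sum_{j<l}\|\pi_jz\|^2. \tag{5}$$
To verify it, set $z_0=z$ and $z_j=(I-\pi_j)z_{j-1}$. Then
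$$g(z)=\sum_{j<l}\operatorname{Re}\langle\pi_jz,\pi_jz_{j-1}\rangle,\qquad\sum_{j<l}\|\pi_jz_{j-1}\|^2=\|z\|^2-\|Lz\|^2\le2g(z),$$
and the Cauchy–Schwarz inequality gives (5).

Write $B=B_m(\lambda_l)$. We have $\sum_{j<l}\pi_j\le B+\Pi$, where $\Pi$ projects onto the earlier eigenvectors of $A_m$, so that $\Pi e=0$. Split $e=u+y$ with $u=(I+B)^{-1}e$. Then $\Pi u=-\Pi y$. Applying (5) to $u$ and the norm bound to $y$ gives
$$g(e)\le2g(u)+2g(y)\le4\langle u,Bu\rangle+8\|y\|^2\le8\langle e,f(B)e\rangle.$$
The last step uses the identity $\langle u,Bu\rangle+\|y\|^2=\langle e,f(B)e\rangle$.

Since $B_m(\gamma)\ge B$ for $\gamma\le\lambda_l$, operator monotonicity yields
$$2\lambda_l\,g(e)\le16\int_0^{\lambda_l}\langle e,f(B_m(\gamma))e\rangle\,d\gamma.$$
Summing over $l$ proves $\epsilon(\mathcal A)\le16U$.

*Lower bound.* By Naimark's theorem, we may take the $\Lambda_m$ to be orthogonal projectors; the embedding leaves $U$ unchanged. Suppressing $\gamma$, put
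$$Z_m=(I-\Lambda_m)\Pi_m(I-\Lambda_m),\qquad Z=\sum_mZ_m.$$
Because $A_m=\int_0^\infty\Pi_m\,d\gamma$, the error probability equals $\int_0^\infty\operatorname{Tr}Z\,d\gamma$.

The pinching inequality gives $\Pi_m\le2\Lambda_m+2Z_m$, and hence $B_m\le2(I-\Lambda_m)+2Z$. Using $f(x)\le\min(x,1)$,
$$\operatorname{Tr}[\Pi_mf(B_m)]\le2\operatorname{Tr}[\Lambda_mB_m]+2\operatorname{Tr}Z_m\le4\operatorname{Tr}[\Lambda_mZ]+2\operatorname{Tr}Z_m.$$
The sum over $m$ is at most $6\operatorname{Tr}Z$. Integrating over $\gamma$ completes the proof. ∎

## Appendix II: Proof of Theorem 2

### A. Proof of Part (a)

Let $G(\tau)=\sum_xQ(x)W_x^{s+i\tau}$, with powers taken on the support, and let $G=G(0)\le I$. We first show that, for some $\tau_0\in(0,1]$,
$$\operatorname{Tr}|G(\tau)|^{1+\rho}\le e^{-c\tau^2}\operatorname{Tr}G^{1+\rho},\qquad|\tau|\le\tau_0. \tag{6}$$

Write $G(\tau)=CVC^\dagger$. Here $C$ is the block row with entries $\sqrt{Q(x)}\,W_x^{s/2}$, and $V=\bigoplus_xW_x^{i\tau}$ is a contraction. Since $CC^\dagger=G$, Horn's inequality [19] shows that the singular values of $G(\tau)$ are weakly majorized by those of $G$.

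The function $x^{1+\rho}-\frac\rho2x^2$ is convex and nondecreasing on $[0,1]$. Therefore
$$\begin{aligned}\operatorname{Tr}G^{1+\rho}-\operatorname{Tr}|G(\tau)|^{1+\rho}&\ge\frac\rho2\big(\operatorname{Tr}G^2-\operatorname{Tr}|G(\tau)|^2\big)\\&=\frac\rho2\sum Q(x)Q(x')(\lambda\lambda')^s|\langle e,e'\rangle|^2\Big(1-\cos\big(\tau\log\tfrac{\lambda}{\lambda'}\big)\Big).\end{aligned}$$
The sum runs over $x,x'$ and over the eigenpairs $(\lambda,e)$ of $W_x$ and $(\lambda',e')$ of $W_{x'}$ with $\lambda\lambda'>0$. By nonsingularity, it is at least $c\tau^2$ for small $\tau$. This proves (6).

With $\operatorname{sinc}u=(\sin u)/u$, define
$$\chi(u)=2\sum_{j\ge0}e^{-sj}\operatorname{sinc}^2\big(\tau_0(u-j)/2\big).$$
This function is nonnegative, and $\chi(u)\ge e^{-su}$ for $u\ge0$. Moreover, $\chi(u)=\int_{-\tau_0}^{\tau_0}\hat\chi(\tau)e^{i\tau u}d\tau$ with $\hat\chi$ bounded.

For $\lambda>0$, we thus have $\mathbb 1\{\lambda\ge\gamma\}\le(\lambda/\gamma)^s\chi(\log(\lambda/\gamma))$. Let $\bar\Pi(\gamma)$ be the mean, under $Q^n$, of the projector onto the eigenvalues of $W_{\mathbf X}$ that are at least $\gamma$. It follows that
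$$\bar\Pi(\gamma)\le\int_{-\tau_0}^{\tau_0}\gamma^{-s-i\tau}\,\hat\chi(\tau)\,G(\tau)^{\otimes n}\,d\tau.$$

Let $\mu(\tau)\propto e^{-cn\tau^2/2}$ be a probability density on $[-\tau_0,\tau_0]$, with $c$ as in (6). Since $\psi$ is convex and increasing, $X\mapsto\operatorname{Tr}\psi(|X|)$ is convex on all matrices and monotone on positive ones [19]. Jensen's inequality gives
$$\operatorname{Tr}\psi(M\bar\Pi(\gamma))\le\int\mu(\tau)\operatorname{Tr}\psi\Big(\frac{KM}{\gamma^{s}\mu(\tau)}\,|G(\tau)|^{\otimes n}\Big)d\tau.$$

By scaling, $\int_0^\infty\psi(\gamma^{-s}x)\,d\gamma=K_\rho\,x^{1+\rho}$, and $K_\rho$ is finite because $\frac12<s<1$. Combining (4) and (6),
$$\bar\epsilon\le\frac{16}M\int_0^\infty\operatorname{Tr}\psi(M\bar\Pi(\gamma))\,d\gamma\le KM^\rho e^{-nE_0(\rho,W,Q)}\int\mu(\tau)^{-\rho}e^{-cn\tau^2}d\tau.$$
The normalizing constant of $\mu$ is at most $K/\sqrt n$. The last integral is therefore at most $Kn^{-(1+\rho)/2}$. ∎

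### B. Proof of Part (b)

We need three lemmas. The first is the quantum form of an identity of Poltyrev [20], and holds for any channel.

**Lemma 1.** *For $\rho>0$ and any $Q$, there is a distribution $Q'$ with the same support such that*
$$E_{\rm c}(\rho,W,Q)=E_0(\rho,W,Q')-(1+\rho)D(Q\|Q').$$
*In particular, $E_{\rm c}(\rho,W,Q)\le E_0(\rho,W)$. If $W_x\ge wI$ for all $x$, the minimizing state satisfies $F\ge wI$.*

*Proof:* Let $F_0$ minimize $\phi$. Put $a_x=\operatorname{Tr}[W_x^sF_0^{1-s}]\le1$ and $G=\sum_xQ(x)W_x^s/a_x$.

Moving from $F_0$ towards any state $F$, concavity and optimality give $\operatorname{Tr}[GF^{1-s}]\le1$, with equality at $F_0$. By Hölder's inequality and its equality case, $\operatorname{Tr}G^{1+\rho}=1$ and $F_0=G^{1+\rho}$. The identity follows by substituting $Q'(x)\propto Q(x)/a_x$. Finally, $W_x\ge wI$ implies $G\ge w^sI$. ∎

Now let $W_x\ge wI$ for all $x$, with $w>0$. We omit $W$ from the notation and put
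$$E=E_{\rm sp}(R),\qquad b=\log(1/w),\qquad\bar\rho=2b/R.$$
Let $\mathcal K$ be the set of states $F\ge wI$, with the Hilbert–Schmidt norm. Both $E_0$ and $\phi$ are at most $b$.

The supremum defining $E$ is therefore attained. Any maximizer is minus a subgradient of $E_{\rm sp}$ at $R$, and so equals $\rho^\star$. By regularity, for small $u$,
$$E_0(\rho)-\rho R\le E_{\rm sp}(R+u)+\rho u\le E+(\rho-\rho^\star)u+Ku^2.$$
Taking $u$ to be a small multiple of $\rho^\star-\rho$ gives
$$E_0(\rho)-\rho R\le E-c(\rho-\rho^\star)^2,\qquad0\le\rho\le\bar\rho. \tag{7}$$

Let $Q$ attain $E_0(\rho^\star)>0$. Its support contains two inputs with different positive-definite outputs, so $(W,Q)$ is nonsingular. Part (a) then gives the upper bound. It remains to prove the lower bound.

**Lemma 2.** *There is $c_0>0$ such that the following holds for all $n$. Let $\mathbf x$ have composition $Q$, and let $F\in\mathcal K$, $r\ge R/2$ and $0\le\Lambda\le I$. If $\operatorname{Tr}[F^{\otimes n}\Lambda]\le c_0n^{-1/2}e^{-nr}$, then*
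$$\operatorname{Tr}[W_{\mathbf x}(I-\Lambda)]\ge c_0n^{-1/2}\exp\Big(-n\max_{0\le\rho\le\bar\rho}\{\phi(\rho,Q,F)-\rho r\}\Big).$$

*Proof:* Let $\mathcal E$ denote the maximum. Since $\phi\le b$, it is also the maximum over all $\rho\ge0$.

Take $p,q$ as in (2) for the pair $(W_{\mathbf x},F^{\otimes n})$, and let $\nu\propto p^sq^{1-s}$ at the maximizing $\rho$. By (3), $D(\nu\|q)=n\,\partial_\rho\phi\le nr$, with equality if $\rho>0$. It follows that $D(\nu\|p)=n\mathcal E$.

Under $\nu$, the variable $\log(p/q)$ is a sum of $n$ independent terms bounded by $b$. It lies within $40b$ of its mean with probability at least $c/\sqrt n$. This follows from Chebyshev's inequality if its standard deviation is at most $20b$, and from the Berry–Esseen theorem otherwise.

On this event, $p\ge c\,\nu e^{-n\mathcal E}$ and $q\ge c\,\nu e^{-nr}$. With $\gamma=e^{n(r-\mathcal E)}$, the right side of (2) is thus at least $2c_0n^{-1/2}e^{-n\mathcal E}$ for a suitable $c_0$. The term $\gamma\operatorname{Tr}[F^{\otimes n}\Lambda]$ is at most half of this. ∎

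**Lemma 3.** *There are $F^\star\in\mathcal K$ and, for each $Q$, a state $F_Q\in\mathcal K$, such that for all $F\in\mathcal K$ and $\rho\in[0,\bar\rho]$,*
$$\phi(\rho,Q,F)-\rho R\le E-c(\rho-\rho^\star)^2-c\|F-F^\star\|^2+K\|F-F_Q\|^2.$$
*The constants do not depend on $Q$.*

*Proof:* Write $h(\rho,F)=\phi(\rho,Q,F)-\rho R$. This function is smooth, with derivatives bounded uniformly in $Q$. By the minimax theorem in $(Q,F)$ and Lemma 1, some $F^\star\in\mathcal K$ satisfies $h(\rho^\star,F^\star)\le E$ for every $Q$.

Let $(\rho_Q,F_Q)$ be a saddle point of $h$ on $[0,\bar\rho]\times\mathcal K$, with value $E_Q$. Lemma 1 and (7) give
$$c(\rho_Q-\rho^\star)^2\le E-E_Q. \tag{8}$$

Suppose first that $E_Q\le E/2$. Then
$$h(\rho,F)\le E/2+K\|F-F_Q\|\le3E/4+K\|F-F_Q\|^2.$$
The claim follows because the domain is bounded.

Suppose now that $E_Q>E/2$. Then $0<\rho_Q<\bar\rho$, and by Lemma 1, $F_Q$ minimizes $h(\rho_Q,\cdot)$ over all states. Both partial derivatives of $h$ therefore vanish at the saddle point. We use two curvature bounds.

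- *The function $h(\cdot,F_Q)$ is strongly concave.* By (3), $-\partial_\rho^2h$ is $s^3$ times the $Q$-average of the variance of $\log(p/q)$ under $\nu$. If this vanished, then $p=q$ on the support of $Q$, and $\phi$ would be zero for all $\rho$. That is impossible on the compact set of pairs $(Q,F)$ with $\max_\rho h\ge E/2$.
- *The function $h(\rho^\star,\cdot)$ is strongly convex.* The map $F\mapsto\operatorname{Tr}F^{1-s}$ is strongly concave on states, and $W_x^s\ge w^sI$. Hence each $\operatorname{Tr}[W_x^sF^{1-s}]$ is strongly concave, with values in $(0,1]$.

Both bounds are uniform in $Q$. We also have $\|\nabla_Fh(\rho,F_Q)\|\le K|\rho-\rho_Q|$. Taylor's theorem and the first bound give
$$h(\rho,F)\le E_Q-c(\rho-\rho_Q)^2+K\|F-F_Q\|^2. \tag{9}$$
Similarly, the second bound gives
$$E\ge h(\rho^\star,F^\star)\ge E_Q-K(\rho^\star-\rho_Q)^2+c\|F^\star-F_Q\|^2.$$
Together with (8), this shows that
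$$E_Q\le E-c(\rho_Q-\rho^\star)^2-c\|F_Q-F^\star\|^2.$$
Substituting into (9) and using the triangle inequality proves the lemma. ∎

We now form classes of codewords, using a net of reference states in the manner of [21]. Let $\{F_j\}$ be a maximal $n^{-1/2}$-separated subset of $\mathcal K$, and put $d_j=\|F_j-F^\star\|$. A volume count gives $\sum_je^{-\sqrt n\,d_j}\le K$.

Consider any code and decoder. Assign a message $m$ whose codeword has composition $Q$ to a class $j=j(m)$ with $\|F_j-F_Q\|\le n^{-1/2}$. Since $\sum_m\Lambda_m=I$,
$$\sum_me^{-\sqrt n\,d_{j(m)}}\operatorname{Tr}[F_{j(m)}^{\otimes n}\Lambda_m]\le K.$$
By Markov's inequality, at least half of the messages satisfy the hypothesis of Lemma 2 with $F=F_j$ and $r=R-\eta_j$, where
$$n\eta_j=\tfrac12\log n+\sqrt n\,d_j+K.$$
For large $n$, we have $r\ge R/2$. Also $n\eta_j^2\le K$, since $d_j\le2$. For these messages, Lemma 3 gives
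$$n\max_\rho\{\phi(\rho,Q,F_j)-\rho r\}\le nE+\rho^\star n\eta_j+\frac{n\eta_j^2}{4c}-cnd_j^2+K\le nE+\frac{\rho^\star}2\log n+K.$$
By Lemma 2, each of them has error probability at least $c\,n^{-(1+\rho^\star)/2}e^{-nE}$. ∎

## Appendix III: Proof of Theorem 3

Write $S=\sum_iS_i$, where $S_i$ collects the messages of class $i$. Convexity and $\psi(Nx)\le N^2\psi(x)$ reduce inter-class errors to intra-class errors:
$$\operatorname{Tr}\psi(S)\le N\sum_i\operatorname{Tr}\psi(S_i).$$

Fix $i$, and let $\rho=\rho_i$ and $G_i=\sum_{\mathbf v\in\mathcal C_i}\mathbb E\,A_{\mathbf v}^s$. Then $S_i(\gamma)\le\gamma^{-s}G_i$. Since $\psi(x)\le x^{1+\rho}$ and $x^\rho$ is operator monotone,
$$\operatorname{Tr}\psi(S_i(\gamma))\le\gamma^{-s\rho}\operatorname{Tr}[S_i(\gamma)G_i^\rho].$$
As $1-s\rho=s$, we have $\int_0^\infty\gamma^{-s\rho}S_i(\gamma)\,d\gamma=(1+\rho)G_i$. By (4), it follows that $\bar\epsilon\le32N\sum_i\operatorname{Tr}G_i^{1+\rho_i}$. Finally,
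$$G_i=\Big(\sum_{\mathbf v\in\mathcal C_i}(P^k(\mathbf v)\sigma_{\mathbf v})^s\Big)\otimes\Big(\sum_xQ_i(x)W_x^s\Big)^{\otimes n},$$
and the trace factorizes as claimed. ∎

## Appendix IV: Proof of Theorem 4

*Achievability.* Take the classes to be the source type classes, so that $N\le(k+1)^{|\mathcal V|}$. For a type $T$ and $\rho>0$, let $T'$ be given by Lemma 1 for the pair $(\sigma,T)$. Every $\mathbf v$ of type $T$ has $T'^k(\mathbf v)=e^{-k[H(T)+D(T\|T')]}$. Hence
$$\sum_{\mathbf v\text{ of type }T}\sigma_{\mathbf v}^s\le e^{k[H(T)+D(T\|T')]}\Big(\sum_vT'(v)\sigma_v^s\Big)^{\otimes k}.$$
Using $P^k(\mathbf v)=e^{-k[H(T)+D(T\|P)]}$ and Lemma 1,
$$E_{\rm s}^{(T)}(\rho)\le-k\big[D(T\|P)-\rho H(T)+E_{\rm c}(\rho,\sigma,T)\big].$$
This also holds at $\rho=0$. The bracket is uniformly bounded for $\rho\in[0,1]$, so replacing $k/n$ by $t$ changes the exponent by $o(1)$. Optimizing $\rho_i$ and $Q_i$ for each class in Theorem 3 gives the lower bound on $E_{\rm J}$.

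*Converse.* Let $J(\rho_1,T)<0$. Put $J^\star=\sup_{\rho\ge0}J(\rho,T)$ and $R=tH(T)$.

Choose source types converging to $T$. Within each type class, keep the messages whose codewords have the most frequent composition. Along a subsequence, these compositions converge to some $Q$. There are $M\ge e^{nR-o(n)}$ kept messages. If $\epsilon'$ is their average error probability, then
$$\epsilon\ge e^{-ntD(T\|P)-o(n)}\epsilon'. \tag{10}$$

For a pair $F=(F_1,F_2)$ of positive-definite states, let
$$g(\rho,F)=t\,\phi(\rho,\sigma,T,F_1)+\phi(\rho,W,Q,F_2)-\rho R.$$
The function $J_Q(\rho)=tD(T\|P)+\inf_Fg(\rho,F)$ is concave and is nonnegative at $0$. By Lemma 1, it is at most $J(\rho,T)$. Hence $J_Q(\rho)\le\rho J(\rho_1,T)/\rho_1$ for $\rho\ge\rho_1$. For small $\eta>0$, this gives
$$\sup_{\rho\ge0}\{J_Q(\rho)+2\eta\rho\}\le J^\star+2\eta\rho_1.$$

For small $\delta$, restricting to $F_1,F_2\ge\delta I$ raises $\inf_Fg$ by at most $\eta\rho$, as is seen by mixing with the maximally mixed state. Sion's minimax theorem on this compact set gives a pair $F$ with
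$$\sup_{\rho\ge0}\{g(\rho,F)+\eta\rho\}\le E'\triangleq J^\star-tD(T\|P)+2\eta\rho_1.$$

Form the distributions $p,q$ of (2) for each pair $(\sigma_v,F_1)$ and $(W_x,F_2)$. For a family $\nu$ of distributions $\nu_v\ll p_v$ and $\nu_x\ll p_x$, let
$$D_p=t\sum_vT(v)D(\nu_v\|p_v)+\sum_xQ(x)D(\nu_x\|p_x),$$
and define $D_q$ likewise. By (3) and Sion's theorem, some $\nu$ satisfies $D_p\le E'$ and $D_q\le R-\eta$.

Apply (2) to each kept message, with reference state $F_1^{\otimes k}\otimes F_2^{\otimes n}$ and $\gamma=e^{n(R-\eta-E')}$. By the law of large numbers under $\nu$, the right side of (2) is at least $e^{-nE'-o(n)}$. Averaging over the kept messages,
$$\epsilon'\ge e^{-nE'-o(n)}-\gamma/M\ge e^{-nE'-o(n)}.$$
Substituting into (10) and letting $\eta\to0$ gives $E_{\rm J}\le J^\star$. ∎

## Appendix V: Proof of Theorem 5

Fix $\gamma$ and let $B=B_m(\gamma)$. Its mean is $\bar B=\frac{M-1}MS$. Since $B$ is a sum of independent, identically distributed projectors, $\mathbb E B^2\le\bar B^2+\bar B$.

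For every real $a$ and $x\ge0$, we have $f(x)\ge2ax-a^2x(1+x)$. Let $e$ be an eigenvector of $S$ with eigenvalue $y$, and put $y'=\frac{M-1}My\ge y/2$. Choosing $a=1/(2+y')$ gives
$$\mathbb E\langle e,f(B)e\rangle\ge\frac{y'}{2+y'}\ge\frac{f(y)}4.$$
By independence, $\mathbb E\,U=\int_0^\infty\operatorname{Tr}[S\,\mathbb Ef(B)]\,d\gamma\ge\frac14\int_0^\infty\operatorname{Tr}\psi(S)\,d\gamma$. The lower bound in Theorem 1 completes the proof. ∎
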